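\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title[Sharp growth of constants for perturbed tuples]
{Functions of perturbed tuples of self-adjoint operators: the sharp growth of the constants}
\author{Claude}
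\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Abstract.}
Nazarov and Peller proved that if $f$ is a bounded function on $\R^n$ with Fourier transform supported in the ball of radius $\sigma$, then
$\|f(A_1,\dots,A_n)-f(B_1,\dots,B_n)\|\le c_n\sigma\|f\|_\infty\max_j\|A_j-B_j\|$
for $n$-tuples of commuting self-adjoint operators. Their proof gives a constant at least exponential in $n$, while scalars only force $c_n\ge\sqrt n$. We show that the best constant has the exact order $n^{3/2}/\log n$. We also find its exact order for all $\ell^q$ balls, $1\le q\le\infty$, and the exact order $\sqrt n/\log n$ of the constant in the underlying decomposition into Schur multipliers.

\medskip
\noindent{\bf R\'esum\'e.}
La meilleure constante dans l'in\'egalit\'e de Bernstein op\'eratorielle pour $n$ op\'erateurs auto-adjoints qui commutent est d'ordre $n^{3/2}/\log n$. Nous trouvons aussi son ordre exact pour toutes les boules de $\ell^q$, $1\le q\le\infty$.
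\par}

\section{\bf Introduction}

In this paper we determine how Lipschitz type estimates for functions of $n$ commuting self-adjoint operators depend on $n$. Throughout, $A=(A_1,\dots,A_n)$ and $B=(B_1,\dots,B_n)$ are $n$-tuples of commuting self-adjoint operators with joint spectral measures $E_A$ and $E_B$, and the differences $K_j=A_j-B_j$ are bounded.

Let $\cE_{q,\sigma}$ be the space of bounded continuous functions on $\R^n$ with Fourier transform supported in $\{\xi:\|\xi\|_q\le\sigma\}$, and let $\cE_q=\cE_{q,1}$. We denote by $c_{n,q}$ the best constant in the {\it operator Bernstein inequality}
\begin{equation}\label{bern}
\|f(A)-f(B)\|\le c_{n,q}\,\sigma\|f\|_\infty\max_{1\le j\le n}\|A_j-B_j\|,\qquad f\in\cE_{q,\sigma}.
\end{equation}
The known estimates for Besov classes, H\"older classes and general moduli of continuity are derived from this inequality.

For $n=1$, inequality \eqref{bern} goes back to Peller \cite{Pe}, and Aleksandrov and Peller showed that the best constant is $1$; see the survey \cite{AP}. The case $n=2$ was settled in \cite{APPS}. For arbitrary $n$ it is the main result of Nazarov and Peller \cite{NP1}, \cite{NP2}. For $f\in\cE_{2,\sigma}$ they found a decomposition
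\begin{equation}\label{dec}
f(x)-f(y)=\sum_{j=1}^n(x_j-y_j)\Psi_j(x,y),\qquad x,y\in\R^n,
\end{equation}
with $\|\Psi_j\|_{\fM}\le C_n\sigma\|f\|_\infty$. Here $\fM$ is the space of functions that are Schur multipliers with respect to all Borel spectral measures on $\R^n$. They also showed \cite[Theorem 2.3]{NP1} that for such $f$, any decomposition \eqref{dec} with $\Psi_j\in\fM$ gives
\begin{equation}\label{doi}
f(A)-f(B)=\sum_{j=1}^n\iint\Psi_j(x,y)\,dE_A(x)\,K_j\,dE_B(y).
\end{equation}

The construction in \cite{NP1} loses a factor $6^n$ and uses derivatives of order $2n+2$. In the other direction, scalar tuples give $c_{n,2}\ge\sqrt n$. Lipschitz functions of tuples have been studied in the Schatten--von Neumann classes with $1<p<\infty$ and in the weak trace class (see \cite{KPSS}, \cite{CMPS}, \cite{CSZ}), but we know of no better published bounds for the constants in \eqref{bern} and \eqref{dec}. Our main result gives their exact order.

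\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that for all $n\ge2$ and $1\le q\le\infty$,
$$
c\,\gamma_{n,q}\le c_{n,q}\le C\gamma_{n,q},\qquad\text{where}\quad
\gamma_{n,q}=\begin{cases}\dfrac{n^{2-1/q}}{\log n},&1\le q\le2,\\[.35cm]
\dfrac{n^{3/2}}{(\log n)^{1/2+1/q}},&2\le q\le\infty.\end{cases}
$$
For the Euclidean ball, the best constants in \eqref{bern} and \eqref{dec} satisfy
$$
c\,\frac{n^{3/2}}{\log n}\le c_{n,2}\le8\,\frac{n^{3/2}}{\log n}
\qquad\text{and}\qquad
c\,\frac{\sqrt n}{\log n}\le C_n\le8\,\frac{\sqrt n}{\log n}.
$$
The lower estimates hold already for tuples of matrices.
\end{thm}

In \S\,2 we give an explicit decomposition \eqref{dec}. As in \cite{NP1}, we integrate the gradient of $f$ near the diagonal and use only the boundedness of $f$ away from it. The new point is to replace the partition into cubes by a single cutoff, chosen so that the part near the diagonal factors through the Hardy space of the polydisk. In \S\,3 we deduce the upper estimates.

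The lower estimates occupy \S\S\,4--6. They come from random multilinear forms of degree about $\log n$. Random forms were used by Varopoulos \cite{V} to disprove the von Neumann inequality in several variables. The closest earlier result we know of concerns quantum query complexity. The commutator Lipschitz constant of \S\,4 is an analog of the adversary bound of \cite{HLS}, and Ambainis and Belovs \cite{AB} found partial Boolean functions of degree $O(\log n)$ whose adversary bound is at least $n^{1/3}$, up to logarithms. Here we need a bound linear in $n$, for forms that are bounded on Euclidean spheres.

\section{\bf An integral representation}

Let $n\ge2$ and $1/q+1/q'=1$. By dilation it suffices to consider $\sigma=1$. Put
$$
\tau=\frac{\log n}{\pi n^{1/q'}}\quad(1\le q\le2),\qquad
\tau=\frac{(\frac14\log n)^{1/2+1/q}}{12\sqrt n}\quad(2<q\le\infty),
$$
and
\begin{equation}\label{h}
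h(u)=\prod_{j=1}^n\sech u_j=\int_{\R^n}e^{i(\xi,u)}\,d\rho(\xi),\qquad u\in\R^n.
\end{equation}
Here $\rho$ is the probability measure with density $\prod_j\frac12\sech(\pi\xi_j/2)$. It satisfies $\int\xi_j^2\,d\rho=1$. We write $D_j$ for the $j$th partial derivative.

\begin{thm}\label{rep}
Let $f\in\cE_q$. With $u=(x-y)/\tau$, put $\Psi_j=\Psi_j'+\Psi_j''$, where
\begin{align*}
\Psi_j'(x,y)&=h(u)\int_0^1(D_jf)\big(y+s(x-y)\big)\,ds,\\
\Psi_j''(x,y)&=-\frac{f(x)-f(y)}{\tau}\int_0^1(D_jh)(su)\,ds.
\end{align*}
Then \eqref{dec} holds and $\|\Psi_j\|_{\fM}\le(2/\tau+n^{1/4})\|f\|_\infty$. In particular, if $q=2$, then
$$
\|\Psi_j\|_{\fM}\le8\,\frac{\sqrt n}{\log n}\,\|f\|_\infty .
$$
\end{thm}

The proof rests on two lemmas. Every $g\in\cE_q$ extends to an entire function, and its derivatives belong to $\cE_q$. The classical Bernstein inequalities, applied on lines, give
\begin{equation}\label{cl}
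|g(x+iv)|\le e^{\|v\|_{q'}}\|g\|_\infty,\qquad
\Big\|\sum_jv_jD_jg\Big\|_\infty\le\|v\|_{q'}\|g\|_\infty,\qquad x,v\in\R^n.
\end{equation}
Let $H^2$ be the Hardy space of the polydisk $\mathbb D^n$. The function $\artanh$ maps $\mathbb D$ onto the strip $|\operatorname{Im}\zeta|<\pi/4$, and its norm in $H^2(\mathbb D)$ is $\pi/\sqrt8$. For $y\in\R^n$ and $t\ge0$ we put
$$
g_{y,t}(\omega)=g(y_1+t\artanh\omega_1,\dots,y_n+t\artanh\omega_n),\qquad\omega\in\mathbb D^n.
$$

\begin{lem}\label{hardy}
Let $g\in\cE_q$, $\|g\|_\infty\le1$ and $0\le t\le\tau$. Then $\|g_{y,t}\|_{H^2}\le n^{1/4}$. If $q\le2$, then also $\sum_j\|(D_jg)_{y,t}\|_{H^2}^2\le2\sqrt n$.
\end{lem}

\begin{proof}
Let $q\le2$. By \eqref{cl}, $|g_{y,t}|\le\exp(\pi\tau n^{1/q'}/4)=n^{1/4}$ on $\mathbb D^n$. Since $\|v\|_{q'}\le\|v\|_2$, we get in the same way $|\sum_jv_j(D_jg)_{y,t}|\le n^{1/4}\|v\|_2$ for real $v$. Hence the real and imaginary parts of the vector $\big((D_jg)_{y,t}(\omega)\big)_j$ both have length at most $n^{1/4}$. This proves both assertions.

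Let $q>2$, and note that $\tau\le1$. For $J\subset\{1,\dots,n\}$, let $G_J$ be the sum of those terms of the Taylor series of $g_{y,t}$ that involve exactly the variables $\omega_j$, $j\in J$. The $G_J$ are orthogonal, and $G_\varnothing=g(y)$. Let $|J|=k\ge1$, $D^J=\prod_{j\in J}D_j$ and $\zeta_j=t\artanh\omega_j$. Then
$$
G_J(\omega)=\prod_{j\in J}\zeta_j\int_{[0,1]^J}(D^Jg)\Big(y+\sum_{j\in J}s_j\zeta_je_j\Big)\,ds.
$$
Cauchy's inequality on a polydisk of radius $k^{1/q}$ and \eqref{cl} give $\|D^Jg\|_\infty\le(ek^{-1/q})^k$. Applying \eqref{cl} to $D^Jg$, we obtain
$$
\|G_J\|_{H^2}\le\Big(\frac{\pi\tau}{\sqrt8}\,e^{\pi/4}\,ek^{-1/q}\Big)^k\le(7\tau k^{-1/q})^k.
$$
Put $a=1+2/q\in[1,2]$ and $L=\frac14\log n$, so that $144n\tau^2=L^a$. Since $\binom nk\le(en/k)^k$ and $49e<144$,
$$
\|g_{y,t}\|_{H^2}^2\le1+\sum_{k\ge1}\Big(\frac Lk\Big)^{ak}
\le\Big(\sum_{k\ge0}\frac{L^k}{k!}\Big)^a\le e^{2L}=\sqrt n.\qedhere
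$$
\end{proof}

\begin{lem}\label{fact}
There is a continuous function $\mathbf a:\R^n\to H^2$ with $\|\mathbf a(x)\|=1$ that has the following property. For every continuous $H^2$-valued function $y\mapsto G_y$, there is a continuous function $\mathbf b:\R^n\to H^2$ such that $\|\mathbf b(y)\|=\|G_y\|$ and
$$
h(u)\,G_y(\tanh u_1,\dots,\tanh u_n)=\langle\mathbf b(y),\mathbf a(x)\rangle,\qquad u=(x-y)/\tau.
$$
\end{lem}

\begin{proof}
Consider the normalized reproducing kernels
$$
\mathbf k_u(\omega)=\prod_j\frac{\sech u_j}{1-\omega_j\tanh u_j},\qquad u\in\R^n.
$$
They span a dense subspace of $H^2$, and $\langle\mathbf k_u,\mathbf k_v\rangle=h(u-v)$. Therefore $U_v\mathbf k_u=\mathbf k_{u+v}$ defines a strongly continuous unitary group. The left-hand side in the lemma equals
$\langle G_y,\mathbf k_u\rangle=\langle U_{y/\tau}G_y,\mathbf k_{x/\tau}\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
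The sums $\sum_j(x_j-y_j)\Psi_j'$ and $\sum_j(x_j-y_j)\Psi_j''$ are equal to $f(x)-f(y)$ multiplied by $h(u)$ and by $1-h(u)$ respectively. This gives \eqref{dec}.

Lemma \ref{fact} with $G_y=\int_0^1(D_jf)_{y,s\tau}\,ds$ gives
\begin{equation}\label{near}
\Psi_j'(x,y)=\langle\mathbf b_j(y),\mathbf a(x)\rangle .
\end{equation}
By Lemma \ref{hardy}, $\|\Psi_j'\|_{\fM}\le\sup_y\|\mathbf b_j(y)\|\le n^{1/4}\|f\|_\infty$. Next, by \eqref{h},
\begin{equation}\label{far}
\Psi_j''(x,y)=\frac{f(x)-f(y)}{i\tau}\int_0^1\!\!\int\xi_j\,e^{is(\xi,x)/\tau}e^{-is(\xi,y)/\tau}\,d\rho(\xi)\,ds,
\end{equation}
so $\|\Psi_j''\|_{\fM}\le2\|f\|_\infty/\tau$. For $q=2$ we use $\log n\le(4/e)n^{1/4}$ and $2\pi+4/e<8$.
\end{proof}

\section{\bf Operator norm estimates}

In this section we prove the upper estimates of Theorem \ref{main} and record two variants.

\begin{thm}\label{upper}
For all $n\ge2$ and $1\le q\le\infty$ we have $c_{n,q}\le C\gamma_{n,q}$, and $c_{n,2}\le8\gamma_{n,2}$. Moreover, for $f\in\cE_{2,\sigma}$,
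\begin{equation}\label{inv}
\|f(A)-f(B)\|\le\frac{9n}{\log n}\,\sigma\|f\|_\infty\sup_{\xi\in\R^n,\ \|\xi\|_2=1}\Big\|\sum_{j=1}^n\xi_j(A_j-B_j)\Big\|.
\end{equation}
\end{thm}

\begin{proof}
Theorem \ref{rep} and \eqref{doi} give $c_{n,q}\le n(2/\tau+n^{1/4})$. This proves the assertions on $c_{n,q}$ for $q\ge2$.

Let $q\le2$, $f\in\cE_q$ and $\|f\|_\infty\le1$. By Lemma \ref{hardy}, the vectors in \eqref{near} satisfy $\sum_j\|\mathbf b_j(y)\|^2\le2\sqrt n$. Let $a_\iota$ and $b_{j\iota}$ be the coordinates of $\mathbf a$ and $\mathbf b_j$ in an orthonormal basis. The contribution of the $\Psi_j'$ to \eqref{doi} is $Y=\sum_{j,\iota}a_\iota(A)^*K_jb_{j\iota}(B)$. For unit vectors $v$ and $v'$,
$$
|\langle Yv,v'\rangle|^2\le\sum_{j,\iota}\|b_{j\iota}(B)v\|^2\sum_{j,\iota}\|K_ja_\iota(A)v'\|^2\le2n^{3/2}\max_j\|K_j\|^2.
$$
For the contribution of the $\Psi_j''$ we use \eqref{far} and sum over $j$ under the integral sign. Thus
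$$
\|f(A)-f(B)\|\le\frac2\tau\int\Big\|\sum_j\xi_jK_j\Big\|\,d\rho(\xi)+\sqrt2\,n^{3/4}\max_j\|K_j\|.
$$
We have $\int\|\xi\|_1\,d\rho\le n$, $\int\|\xi\|_2\,d\rho\le\sqrt n$ and $2\pi+4\sqrt2/e<9$. This gives $c_{n,q}\le9\gamma_{n,q}$ and \eqref{inv}.
\end{proof}

As in \cite{NP2}, we equip the Besov class $B^1_{\infty,1}(\R^n)$ with the seminorm $\sum_{l\in\Z}2^l\|f_l\|_\infty$. Here $\widehat f_l(\xi)=\chi(2^{-l}\|\xi\|_2)\widehat f(\xi)$, and $\chi\ge0$ is a fixed smooth function supported in $[1/2,2]$ such that $\sum_l\chi(2^{-l}s)=1$ for $s>0$. Applying Theorem \ref{upper} to each $f_l\in\cE_{2,2^{l+1}}$ and summing, we obtain the following form of \cite[Theorem 3.1]{NP1}.

\begin{cor}\label{besov}
If $f\in B^1_{\infty,1}(\R^n)$ and $n\ge2$, then
$$
\|f(A)-f(B)\|\le16\,\frac{n^{3/2}}{\log n}\,\|f\|_{B^1_{\infty,1}}\max_{1\le j\le n}\|A_j-B_j\|.
$$
\end{cor}

Schur multipliers act on the Schatten--von Neumann classes $\boldsymbol S_p$, $1\le p<\infty$, with no increase in norm. So, by Theorem \ref{rep}, the corollary also holds with $\boldsymbol S_p$ norms on both sides. We claim sharpness only for the operator norm.

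\section{\bf Commutator estimates on the torus}

In this section we develop a way to bound commutator Lipschitz constants from below. For a function $f$ on $\T^d$, let $\Lambda(f)$ be the least constant such that
$$
\|f(V)X-Xf(V)\|\le\Lambda(f)\max_{1\le j\le d}\|V_jX-XV_j\|
$$
for all $d$-tuples $V$ of commuting unitary matrices and all Hermitian matrices $X$.

Integrals and $L^p$ norms refer to normalized Haar measure on $\T^d$ unless stated otherwise. For $\nu\in\Z^d$ put $|\nu|=\sum_j|\nu_j|$, and let $\cH_s$ be the span of the monomials $z^\nu$ with $|\nu|=s$. We denote by $\Pi_s$ the orthogonal projection onto $\cH_s$, and by $\Pi_{<s}$ and $\Pi_{\le s}$ the corresponding sums of projections. Fix an integer $T\ge1$ and put $\cP_T=\bigoplus_{s\le T}\cH_s$.

Let $\cU$ be the set of functions $z_1,\bar z_1,\dots,z_d,\bar z_d$. An {\it elementary polynomial of length} $r\ge1$ is a function
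\begin{equation}\label{elem}
g(z)=W_r\cD(z)W_{r-1}\cdots W_1\cD(z)W_0,\qquad\cD(z)=\bigoplus_{u\in\cU}u(z)I_{\cK_u}.
\end{equation}
Here $\cK=\bigoplus_u\cK_u$ is a finite-dimensional Hilbert space, and $W_0:\C\to\cK$, $W_r:\cK\to\C$ and $W_1,\dots,W_{r-1}:\cK\to\cK$ are contractions. Constants of modulus at most $1$ are elementary of length $0$. For a trigonometric polynomial $v$ we put
$$
\|v\|_*=\sup\Big\{\Big|\int gv\Big|:\ g\text{ is elementary of length at most }T\Big\}.
$$
Such $g$ belong to $\cP_T$ and satisfy $|g|\le1$. Hence
\begin{equation}\label{triv}
\|v\|_*\le\|\Pi_{\le T}v\|_2.
\end{equation}

The first lemma is a variant of Agler's realization argument \cite{Ag} and of the conversion of the adversary bound into an algorithm, see \cite{Re} and \cite{BY}.

\begin{lem}\label{dual}
Let $f$ and $v$ be real trigonometric polynomials, $|f|\le1$, and let $\theta>0$. Then
$$
\Big|\int fv\Big|\le\Big(\frac\theta2+\sqrt{\frac{\Lambda(f)}{\theta T}}\,\Big)\|v\|_1+\frac{T+1}\theta\|v\|_*.
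$$
\end{lem}

\begin{proof}
Let $\mu$ be a finitely supported probability measure on $\T^d$, and let $\varphi=e^{i\theta f}$. We identify functions with multiplication operators on $L^2(\mu)$. For Hermitian $X$ on $L^2(\mu)$,
$$
|\langle X1,1\rangle-\langle X\varphi,\varphi\rangle|\le\theta\|fX-Xf\|\le\theta\Lambda(f)\max_j\|X-\bar z_jXz_j\|.
$$
By the Hahn--Banach theorem, there are Hermitian $N_j$ with $\sum_j\|N_j\|_{\boldsymbol S_1}\le\theta\Lambda(f)$ such that
$\langle X1,1\rangle-\langle X\varphi,\varphi\rangle=\sum_j\trace N_j(X-\bar z_jXz_j)$ for all such $X$. In terms of integral kernels, this says that on the support of $\mu$,
$$
1-\varphi(z)\overline{\varphi(\zeta)}=\sum_j(1-z_j\bar\zeta_j)N_j(z,\zeta).
$$
Split each $N_j$ into its positive and negative parts. For the negative part use the identity $-(1-z_j\bar\zeta_j)=(1-\bar z_j\zeta_j)z_j\bar\zeta_j$. Factoring the resulting positive kernels, we obtain a function $\psi$ with values in a space $\cK=\bigoplus_u\cK_u$ such that $\int\|\psi\|^2d\mu\le\theta\Lambda(f)$ and
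$$
1+\langle\cD(z)\psi(z),\cD(\zeta)\psi(\zeta)\rangle=\varphi(z)\overline{\varphi(\zeta)}+\langle\psi(z),\psi(\zeta)\rangle.
$$
Hence there is a unitary operator $\left(\begin{smallmatrix}\alpha&\Gamma\\ \Delta&W\end{smallmatrix}\right)$ on $\C\oplus\cK$ such that $\varphi=\alpha+\Gamma\cD\psi$ and $\psi=\Delta+W\cD\psi$ on the support of $\mu$.

The functions $g_0=\alpha$ and $g_r=\Gamma\cD(W\cD)^{r-1}\Delta$ are elementary. With $\psi_s=(W\cD)^s\psi$ we have
$$
\Big|\varphi-\sum_{r\le s}g_r\Big|^2=|\Gamma\cD\psi_s|^2=\|\psi_s\|^2-\|\psi_{s+1}\|^2.
$$
Therefore the mean $g=T^{-1}\sum_{s<T}\sum_{r\le s}g_r$ satisfies $|\varphi-g|\le\|\psi\|/\sqrt T$. Since $|f-(\varphi-1)/(i\theta)|\le\theta/2$, we get
\begin{equation}\label{appr}
\int\Big|f-\frac{g-1}{i\theta}\Big|\,d\mu\le\frac\theta2+\sqrt{\frac{\Lambda(f)}{\theta T}}.
\end{equation}
Also $g\in\cP_T$ and $|\int(g-1)v|\le(T+1)\|v\|_*$.

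We may assume that $v\ne0$. Take $\mu$ proportional to $|v|$ on the grid $\{z:z_1^N=\dots=z_d^N=1\}$. For large $N$, the averages over the grid of $fv$ and of all functions in $v\cP_T$ equal their integrals. The average of $|v|$ tends to $\|v\|_1$ as $N\to\infty$. So the lemma follows from \eqref{appr}.
\end{proof}

We estimate $\|\cdot\|_*$ by means of orthogonal polynomials and their three-term recurrence (cf.\ \cite{DX}). Let $Z_1,\dots,Z_l$ be real trigonometric polynomials with $Z_i(-z)=Z_i(z)$. For $R\subset[l]=\{1,\dots,l\}$ we write $Z^R=\prod_{i\in R}Z_i$ and $t^R=\prod_{i\in R}t_i$. For small $t\in\R^l$ consider the positive weight
$$
w_t=\prod_{i=1}^l(1+t_iZ_i)=1+v_t.
$$
For $p\in\cH_s$, let $Lp$ be $p$ minus its orthogonal projection in $L^2(w_t)$ onto $\bigoplus_{s'<s}\cH_{s'}$. The Neumann series gives $Lp=\sum_{r\ge0}(-\Pi_{<s}v_t)^rp$. We extend $L$ linearly to a bijection of the space of trigonometric polynomials. Then $\langle Lp,Lp'\rangle_{L^2(w_t)}=\langle Qp,p'\rangle$, where $Q=Q(t)$ is positive and invertible on each $\cH_s$, and
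\begin{equation}\label{Q}
Qp=p+\sum_{r\ge1}(-1)^{r-1}\Pi_sv_t(\Pi_{<s}v_t)^{r-1}p,\qquad p\in\cH_s.
\end{equation}
Let $Q_R$ be the coefficient of $t^R$ in the Taylor series of $Q(t)|\cP_T$. It depends only on the $Z_i$ with $i\in R$.

\begin{lem}\label{jac}
The number $\|Z_1\cdots Z_l\|_*$ does not exceed the coefficient of $t_1\cdots t_l$ in $(1-M(t))^{-2T-1}$, where $M(t)=\sum_{R\ne\varnothing}\|Q_R\|\,t^R$.
\end{lem}

\begin{proof}
Multiplication by $u\in\cU$ splits as $u_++u_-$, where $u_\pm\cH_s\subset\cH_{s\pm1}$ and $\|u_\pm\|\le1$. Put $J_u=L^{-1}uL$. This operator maps $\cH_s$ into $\cP_{s+1}$, and its component in $\cH_{s+1}$ is $u_+$. Its component in $\cH_s$ vanishes, because $w_t$ is even and so $L$ preserves parity. The identity $\langle QJ_up,p'\rangle=\langle Qp,J_{\bar u}p'\rangle$ shows that the component in $\cH_{s-1}$ is $Q^{-1}u_-Q$ and that the lower components vanish. Thus
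$$
J_u=u+Q^{-1}\big(u_-(Q-I)-(Q-I)u_-\big).
$$

Since $L1=1$, we have $\int u_r\cdots u_1w_t=\langle QJ_{u_r}\cdots J_{u_1}1,1\rangle$ for $u_1,\dots,u_r\in\cU$. Hence, for $g$ as in \eqref{elem} with $r\le T$,
\begin{equation}\label{gw}
\int gw_t=\big\langle Q(W_r\otimes I)\mathbf J\cdots\mathbf J(W_0\otimes I)1,1\big\rangle,\qquad\mathbf J=\bigoplus_uI_{\cK_u}\otimes J_u.
\end{equation}
Here each $J_u$ can be replaced by its compression to $\cP_T$.

We now compare Taylor coefficients of the square-free monomials $t^R$. The norms of the coefficients of $Q$ and $Q^{-1}$ are majorized by the coefficients of $(1-M)^{-1}$. Those of $\mathbf J$ are majorized by the coefficients of $1+2M(1-M)^{-1}$, and hence of $(1-M)^{-2}$. The coefficient of $t_1\cdots t_l$ on the left of \eqref{gw} is $\int gZ_1\cdots Z_l$, and the lemma follows. Constants $g$ are covered by the identity $\int w_t=\langle Q1,1\rangle$.
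\end{proof}

\section{\bf Random multilinear forms}

In this section we construct a random weight that is close to $1$ in the seminorm $\|\cdot\|_*$. We assume that $n$ exceeds a sufficiently large absolute constant, and we put
$$
k=2\lceil5\log_2n\rceil,\qquad b=\Big\lfloor\frac n{2k}\Big\rfloor,\qquad d=kb,\qquad\e=2^{-29},\qquad T=\lfloor\delta d\rfloor.
$$
Thus $k$ is even and $2^k\ge d^{10}$. The absolute constant $\delta\in(0,\e)$ is chosen so small that
\begin{equation}\label{dim}
\dim\cP_T\le\delta^{-T}\sum_{\nu\in\Z^d}\delta^{|\nu|}\le\Big(\delta^{-\delta}\,\frac{1+\delta}{1-\delta}\Big)^d\le e^{\e d/4}.
\end{equation}

We arrange the $d$ coordinates in $k$ blocks of length $b$ and write $x=(x^{(1)},\dots,x^{(k)})\in(\C^b)^k$. Let $\cS\subset\Z^d$ be the set of vectors that have exactly one nonzero entry in each block, equal to $\pm1$. Then $|\cS|=(2b)^k$. For $S\in\cS$, let $x^S$ be the product of the corresponding $k$ coordinates of $x$, conjugated where the entry is $-1$. Let $\eta_S$, $S\in\cS$, be standard complex Gaussian variables, independent except for the relations $\eta_{-S}=\overline{\eta_S}$. We take $Z_1,Z_2,\dots$ to be independent copies of the random function
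\begin{equation}\label{Z}
x\mapsto|\cS|^{-1/2}\sum_{S\in\cS}\eta_Sx^S.
\end{equation}
This is a real-valued form that is real-linear in each $x^{(a)}$. Its value at $x$ is a centered Gaussian variable of variance $\prod_a(\|x^{(a)}\|_2^2/b)$. Its restriction to $\T^d$ is an even trigonometric polynomial, so the operators $Q_R$ of \S\,4 are defined.

The key step is the following lemma. It reflects a cancellation in the alternating sum \eqref{Q}.

\begin{lem}\label{key}
If $1\le l\le\e b$, then $\EE\|Q_{[l]}\|\le d^{-8l}$.
\end{lem}

\begin{proof}
For $\mathbf S=(S_1,\dots,S_l)\in\cS^l$ put $S_R=\sum_{i\in R}S_i$. By \eqref{Q}, for $|\nu|\le T$,
\begin{equation}\label{chaos}
Q_{[l]}z^\nu=|\cS|^{-l/2}\sum_{\mathbf S}\eta^{(1)}_{S_1}\cdots\eta^{(l)}_{S_l}\,c(\nu,\mathbf S)\,z^{\nu+S_{[l]}}.
\end{equation}
To describe the coefficients, put $H(R)=|\nu+S_R|$ and $s=|\nu|$. If $H([l])\ne s$, then $c(\nu,\mathbf S)=0$. Otherwise $c(\nu,\mathbf S)$ is the sum of $(-1)^{r-1}$ over all chains
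$$
\varnothing=R_0\subsetneq R_1\subsetneq\dots\subsetneq R_r=[l]\qquad\text{with}\quad H(R_1),\dots,H(R_{r-1})<s.
$$
In particular $|c(\nu,\mathbf S)|\le l^l$. We put $c(\nu,\mathbf S)=0$ for $|\nu|>T$.

\smallskip
{\it Step 1. Suppose that for some $i$ the differences $H(R\cup\{i\})-H(R)$, $R\not\ni i$, are all positive or all negative. Then $c(\nu,\mathbf S)=0$.}

We may assume that $H([l])=s$. Replacing $H(R)$ by $H([l]\setminus R)$ reverses the chains and does not change their signed count. So we may also assume that the differences are positive. Let $\cX$ consist of $\varnothing$, $[l]$, and the sets $R$ with $H(R)<s$. For $R\in\cX$, let $\mu(R)$ be the sum of $(-1)^r$ over the chains $\varnothing=R_0\subsetneq\dots\subsetneq R_r=R$ in $\cX$. This is the M\"obius function of $\cX$. We have $c(\nu,\mathbf S)=-\mu([l])$ and
$$
\sum_{R'\in\cX,\ R'\subset R}\mu(R')=0\qquad\text{for all nonempty }R\in\cX.
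$$
If $i\in R\in\cX$, then $H(R\setminus\{i\})<H(R)\le s$, so $R\setminus\{i\}$ is a nonempty member of $\cX$. Subtracting the identities for $R$ and $R\setminus\{i\}$, we see that the sum of $\mu(R')$ over the $R'\in\cX$ with $i\in R'\subset R$ is zero. By induction on $|R|$, we get $\mu(R)=0$ whenever $i\in R\in\cX$. In particular $\mu([l])=0$.

\smallskip
{\it Step 2. Fix $R\subset[l]$ and $\kappa\in\Z^d$, and let $\mathbf S$ be uniformly distributed on $\cS^l$. Then $c(\kappa-S_R,\mathbf S)\ne0$ with probability at most $4^{-kl}$.}

We may assume that $|\kappa|\le T+kl\le2\e d$. Let $j(i,a)$ be the coordinate occupied by $S_i$ in block $a$. These coordinates are independent and uniformly distributed in their blocks. Call the pair $(i,a)$ {\it shared} if $j(i,a)$ belongs to the support of $\kappa$ or equals $j(i',a)$ for some $i'\ne i$. Call it {\it repeated} if the same holds with $i'<i$ in place of $i'\ne i$. At least half of the shared pairs are repeated.

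For $\nu=\kappa-S_R$ we have
$$
H(R')=\Big|\kappa+\sum_{i\in R'\setminus R}S_i-\sum_{i\in R\setminus R'}S_i\Big|.
$$
Suppose that for some $i$ fewer than $k/2$ of the pairs $(i,a)$ are shared. When $i$ is added to the symmetric difference $R'\triangle R$, each unshared coordinate of $S_i$ increases $H(R')$ by $1$, and each shared one decreases it by at most $1$. So $H(R')$ always increases strictly, and $c(\nu,\mathbf S)=0$ by Step 1. Consequently, if $c(\nu,\mathbf S)\ne0$, there are at least $kl/4$ repeated pairs.

At most $k/8$ blocks contain more than $16\e b$ points of the support of $\kappa$. Hence at least $kl/8$ repeated pairs lie in the other blocks. For a pair $(i,a)$ in one of these other blocks, the conditional probability of being repeated, given the coordinates of all pairs that precede it lexicographically, is at most $(16\e b+l)/b\le17\e\le2^{-24}$. A union bound over sets of pairs gives the estimate $2^{kl}(2^{-24})^{kl/8}=4^{-kl}$.

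\smallskip
{\it Step 3. The norm estimate.} We use the noncommutative Khintchine inequality in the following form \cite[Theorem 4.1.1]{Tr}. If $Y_i$ are fixed $N_1\times N_2$ matrices and $\gamma_i$ are independent standard real Gaussian variables, then
$$
\EE\Big\|\sum_i\gamma_iY_i\Big\|\le\sqrt{2\log(N_1+N_2)}\,\max\big\{\|\mathrm{row}(Y_i)\|,\|\mathrm{col}(Y_i)\|\big\},
$$
where $\mathrm{row}(Y_i)$ and $\mathrm{col}(Y_i)$ are the block row and the block column formed by the $Y_i$. The same inequality holds for sums $\sum_S\eta_SY_S$ with the factor $4\sqrt{\log(N_1+N_2)}$. To see this, split $\cS$ into two halves without opposite pairs, and split $\eta_S$ into its real and imaginary parts.

We apply this inequality successively to the $l$ independent families in \eqref{chaos}, each time bounding the maximum by the sum. This iteration is due to Haagerup and Pisier \cite{HP}; see also \cite{BLNH}. At every stage $N_1+N_2\le2|\cS|^l\dim\cP_T\le(2d+1)^d$. We obtain
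$$
\EE\|Q_{[l]}\|\le\Big(4\sqrt{d\log(2d+1)}\Big)^l\sum_{R\subset[l]}\|F_R\|\le d^l\max_R\|F_R\|.
$$
Here $F_R$ is the matrix with columns indexed by $(\nu,(S_i)_{i\in R})$ and rows indexed by $(\nu',(S_i)_{i\notin R})$, where $|\nu|,|\nu'|\le T$. Its entry is $|\cS|^{-l/2}c(\nu,\mathbf S)$ if $\nu+S_R=\nu'-S_{[l]\setminus R}$, and zero otherwise.

Thus $F_R$ is a direct sum of blocks, indexed by the common value $\kappa$ of these two vectors. The square of the Hilbert--Schmidt norm of a block is
$$
|\cS|^{-l}\sum_{\mathbf S}|c(\kappa-S_R,\mathbf S)|^2\le l^{2l}4^{-kl}
$$
by Step 2. Therefore $\EE\|Q_{[l]}\|\le(dl2^{-k})^l\le d^{-8l}$.
\end{proof}

We now put
\begin{equation}\label{w}
m=d^3,\qquad\beta^2=\frac{d\log k}8,\qquad\lambda=\frac\beta{\sqrt m},\qquad w=\prod_{i=1}^m(1+\lambda Z_i).
\end{equation}
The use of such a weight, together with a triangular factorization of its Gram matrix, is in the spirit of the pseudo-calibration method of \cite{BHK}.

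\begin{lem}\label{close}
$\EE\|w-1\|_*=O(d^{-3})$.
\end{lem}

\begin{proof}
Write $w-1=\sum_{R\ne\varnothing}\lambda^{|R|}Z^R=v'+v''$, where $v'$ collects the terms with $|R|\le\e b$.

Let $1\le l\le\e b$. The coefficient in Lemma \ref{jac} is a combination, with nonnegative coefficients, of products of the norms $\|Q_R\|$ over disjoint sets $R$. The factors in each product are independent. By Lemma \ref{key}, $\EE\|Z_1\cdots Z_l\|_*$ is therefore at most the coefficient of $t_1\cdots t_l$ in $(1-M_0)^{-2T-1}$, where $M_0(t)=\prod_i(1+d^{-8}t_i)-1$. This series has nonnegative coefficients. At the point $t_i=d^8/(8lT)$ we have $M_0\le1/(4T)$, and so its sum is at most $4$. Hence
$$
\EE\|Z_1\cdots Z_l\|_*\le4(8lTd^{-8})^l\le4d^{-6l}.
$$
Since $\lambda\le1$, it follows that $\EE\|v'\|_*\le4\sum_{l\ge1}m^ld^{-6l}=O(d^{-3})$.

For $v''$ we use \eqref{triv}. The random functions $Z^R$ are uncorrelated for different $R$, and
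$$
\EE\,Z^R(z)Z^R(\zeta)=\prod_{a=1}^k\Big(\frac1b\sum_{j=1}^b\operatorname{Re}z^{(a)}_j\overline{\zeta^{(a)}_j}\Big)^{|R|},\qquad z,\zeta\in\T^d.
$$
So, for $|R|=l$, each Fourier coefficient of $Z^R$ has mean square at most $I_l^k$, where
$$
I_l=\frac1{(2\pi)^b}\int_{[-\pi,\pi]^b}\Big|\frac1b\sum_{j=1}^b\cos\vartheta_j\Big|^l\,d\vartheta.
$$
By \eqref{dim} and the inequality $\binom ml\lambda^{2l}\le\beta^{2l}/l!$,
\begin{equation}\label{tail}
\EE\|\Pi_{\le T}v''\|_2^2\le e^{\e d/4}\sum_{l>\e b}\frac{\beta^{2l}}{l!}\,I_l^k.
\end{equation}

We need two bounds for $I_l$. First, by Hoeffding's inequality, $I_l\le2^{-l}+2e^{-b/8}\le e^{-\e b/2}$ for $l>\e b$. Second, by symmetry $I_l$ is twice the integral over the set where $\sum_j\cos\vartheta_j>0$. On that set the integrand is at most $\exp\big(-\frac{2l}{\pi^2b}\sum_j\vartheta_j^2\big)$. Hence $I_l\le2\big(\frac{\pi b}{8l}\big)^{b/2}\le k^{-b/4}$ for $l>b\sqrt k=d/\sqrt k$.

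Finally, $\sum_{l\le d/\sqrt k}\beta^{2l}/l!\le k^{d/\sqrt k}e^{\beta^2/k}=e^{o(d)}$ and $e^{\beta^2}=k^{d/8}$. So the right-hand side of \eqref{tail} is at most
$e^{\e d/4}\big(e^{-\e d/2+o(d)}+k^{-d/8}\big)$, which is exponentially small in $d$.
\end{proof}

\section{\bf Sharpness of the estimates}

We keep the notation of \S\,5. For a form $P$ on $(\C^b)^k$ that is real-linear in each block, put
$$
\|P\|=\max\big\{|P(x)|:\ \|x^{(1)}\|_2=\dots=\|x^{(k)}\|_2=\sqrt b\,\big\}.
$$
Note that $|P|\le\|P\|$ on $\T^d$.

\begin{thm}\label{form}
For all sufficiently large $n$ there is a real-valued $k$-linear form $P$ such that $\|P\|\le1$ and $\Lambda(P|\T^d)\ge c_0d$, where $c_0>0$ is an absolute constant.
\end{thm}

\begin{proof}
Let $\Lambda_0$ be the supremum of $\Lambda(P|\T^d)$ over real-valued forms with $\|P\|\le1$. It suffices to bound $\Lambda_0/T$ from below by an absolute constant.

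The form $Z=m^{-1/2}\sum_{i\le m}Z_i$ has the same distribution as \eqref{Z}. The unit sphere of $\C^b$ has a $1/(2k)$-net of at most $(1+4k)^{2b}\le k^{3b}$ points. By multilinearity, $\|Z\|$ is at most twice the maximum of $|Z|$ over the product of $k$ such nets, dilated by $\sqrt b$. Hence the event $G=\{\|Z\|\le16\beta\}$ satisfies
$$
\mathbb P(G^c)\le2k^{3d}e^{-32\beta^2}=2k^{-d}.
$$

For fixed $z\in\T^d$, the $Z_i(z)$ are independent standard real Gaussian variables. From \eqref{w} and the inequality $|1+x|\le1+x+2x^4$, we get
$$
\EE\,Z(z)w(z)=\beta,\qquad\EE\,w(z)^2\le e^{\beta^2}=k^{d/8},\qquad\EE|w(z)|\le(1+6\lambda^4)^m\le2.
$$
By H\"older's inequality,
$$
\EE\,\mathbf 1_{G^c}|Z(z)w(z)|\le(2k^{-d})^{1/4}\,3^{1/4}\,k^{d/16}=o(1).
$$
Since $\int Z=0$, the form $P=Z/(16\beta)$ satisfies
$$
\EE\,\mathbf 1_G\int P\,(w-1)=\frac1{16}+o(1).
$$

On $G$ we have $\|P\|\le1$. There we apply Lemma \ref{dual} with $f=P|\T^d$, $v=w-1$ and $\theta=1/48$, and then take expectations. Since $\EE\|w-1\|_1\le3$, Lemma \ref{close} gives
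$$
\frac1{16}+o(1)\le\frac1{32}+3\sqrt{\frac{48\Lambda_0}T}+O(Td^{-3}).
$$
As $T\le d$, the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper estimates are contained in Theorems \ref{rep} and \ref{upper}. The function $\sin x_1$ shows that $c_{n,q}\ge1$, so in the lower estimates we may assume that $n$ is large.

Let $q\ge2$, and let $P$ be the form of Theorem \ref{form}. We identify $\C^d$ with $\R^{2d}$ and put
$$
F(x)=b^{k/2}P(x)\prod_{a=1}^k\frac{\sin\|x^{(a)}\|_2}{\|x^{(a)}\|_2}.
$$
We regard $F$ as a function on $\R^n$ that does not depend on the last $n-2d$ variables. By homogeneity,
$$
\|F\|_\infty\le1\qquad\text{and}\qquad F\Big(\frac{\pi z}{2\sqrt b}\Big)=P(z),\quad z\in\T^d.
$$
By the Paley--Wiener--Schwartz theorem, the Fourier transform of $\sin\|x\|_2/\|x\|_2$ is supported in the Euclidean unit ball. Multiplication by a polynomial does not enlarge the support of the Fourier transform. So $\widehat F$ is supported in a product of $k$ Euclidean unit balls, and $F\in\cE_{q,\sigma}$ with $\sigma=k^{1/q}$.

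Let $V$ be a $d$-tuple of commuting unitary matrices, and let $X$ be Hermitian. Let $A$ consist of the matrices $\frac\pi{2\sqrt b}\operatorname{Re}V_j$ and $\frac\pi{2\sqrt b}\operatorname{Im}V_j$, followed by zeros. Then $F(A)=P(V)$. We apply \eqref{bern} to $A$ and $B=e^{isX}Ae^{-isX}$, divide by $|s|$, and let $s\to0$. This gives
$$
\|P(V)X-XP(V)\|\le c_{n,q}\,k^{1/q}\frac\pi{2\sqrt b}\max_j\|V_jX-XV_j\|.
$$
By Theorem \ref{form},
$$
c_{n,q}\ge\frac{2c_0}\pi\,\frac{d\sqrt b}{k^{1/q}}=\frac{2c_0}\pi\,\frac{d^{3/2}}{k^{1/2+1/q}}\ge c\,\gamma_{n,q}.
$$

If $q\le2$, then $\cE_2\subset\cE_{q,\sigma}$ with $\sigma=n^{1/q-1/2}$. Hence $c_{n,q}\ge n^{1/2-1/q}c_{n,2}\ge c\,\gamma_{n,q}$. Finally, \eqref{doi} implies that $c_{n,2}\le nC_n$, which gives the lower estimate for $C_n$.
\end{proof}

The two variants in \S\,3 are sharp as well. The supremum in \eqref{inv} is at most $\sqrt n\max_j\|K_j\|$, so the order $n/\log n$ in \eqref{inv} cannot be improved. For Corollary \ref{besov}, suppose that the function $\chi$ defining the Besov seminorm equals $1$ on some interval $[1-2\sigma,1+2\sigma]$. If $g$ is of class $\cE_{2,\sigma}$ on $\R^{n-1}$, then the function $e^{ix_n}g(x_1,\dots,x_{n-1})$ has Besov seminorm $\|g\|_\infty$. Taking $A_n=B_n=0$, we see that the best constant in the corollary is at least $\sigma c_{n-1,2}$. For such $\chi$ it therefore has the order $n^{3/2}/\log n$.

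\end{document}
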